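# Exact Wasserstein asymptotics for empirical measures of subordinated diffusions on noncompact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_t$ be the empirical measure of a subordinated reversible diffusion on a complete manifold with discrete spectrum. We determine the limit of $tW_2(\mu_t,\mu)^2$, in law and in expectation, from every starting point. No curvature, convexity, heat-trace or ultracontractivity assumption is needed. For homogeneous potentials on $\mathbb R^d$ the limit may be infinite. There we find the sharp rate for all parameters, and the exact leading constant up to and including the critical dimension.

## 1. Results

### 1.1 Setting

Let $(M,\rho)$ be a complete connected Riemannian manifold, possibly with smooth boundary. Let $\mu=e^Vdx$ be a probability measure, with $V\in C^1(M)$. Let $A=-\Delta-\nabla V\cdot\nabla$ be the Neumann operator associated with $\mathcal E(f)=\mu(|\nabla f|^2)$ on $H^1(\mu)$. Denote its diffusion, semigroup and continuous heat kernel by $X$, $P_u$ and $p_u$.

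Assume that $A$ has discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$, with orthonormal eigenfunctions $\phi_i$.

Let $B\not\equiv0$ be a Bernstein function with $B(0)=0$, and let $S$ be its subordinator, independent of $X$. The process $Y_t=X_{S_t}$ has semigroup $P^B_t=e^{-tB(A)}$. Write $W=W_2$ and
$$
\mu_t=\frac1t\int_0^t\delta_{Y_s}\,ds,\qquad Z_t=tW(\mu_t,\mu)^2,\qquad \Sigma=\sum_{i\ge1}\frac{2}{\lambda_iB(\lambda_i)}\in(0,\infty].
$$

Fix $o\in M$ and put $\rho_o=\rho(o,\cdot)$. Let $\mathscr P_k$ be the set of probability measures $\nu\le k\mu$. Call an initial law $\nu$ *admissible* if one of the following holds:

- (a) $\nu$ has compact support;
- (b) $\nu$ has a density in $L^2(\mu)$;
- (c) $P_1^B$ has a bounded kernel and $\int_0^1\mathbb E^\nu\rho_o(Y_s)^2ds<\infty$.

The *Euclidean model* is $M=\mathbb R^d$ with $V=-\Phi+U$. Here $\Phi$ is positively homogeneous of degree $q>1$, and is positive and $C^2$ away from $0$. The function $U$ is $C^1$ with bounded gradient. For $\alpha\in[0,1]$, put
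$$
h=\tfrac12|\nabla\Phi|,\qquad \beta=d-2-2\alpha,\qquad \theta=d+(q-1)\beta=dq-2(1+\alpha)(q-1).
$$

### 1.2 Previous results

Li and Wu [LW], extending the case $B(\lambda)=\lambda$ due to Wang [W1], assume a finite heat trace and prove
$$\limsup_{t\to\infty}\mathbb E^\nu Z_t\le4\Sigma .$$
This holds uniformly on $\mathscr P_k$, and for laws of type (c) when $P^B$ is ultracontractive. They obtain the lower bound $\Sigma$ when $P_u$ is ultracontractive, $\mathrm{Ric}-\mathrm{Hess}_V$ is bounded below, and the boundary is convex or empty. Both papers leave the upper bound $\Sigma$ open.

The exact limit is known on compact manifolds [WZ, WW, WWZ], and under polynomial ultracontractivity together with gradient estimates [W2]. Constants in the critical dimension are known in compact settings [TWZ, SW]. These exact results do not cover even the one-dimensional Ornstein–Uhlenbeck process.

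For $\Phi=\kappa|x|^q$ and $B(\lambda)\asymp\lambda^\alpha$ at infinity, [LW] bounds $\mathbb EW^2$ above by a constant times
$$
t^{-1}\ \ (\theta<0),\qquad t^{-1}\log t\ \ (\theta=0),\qquad t^{-\frac{2(q-1)}{(d-2\alpha)q+2\alpha}}\ \ (\theta>0).
$$
The lower bound given there is of order $t^{-2/(2\vee(d-2\alpha))}$. The recent general estimates of [SWWZ, PP] give upper bounds $t^{-1/2}$, $t^{-1/2}\log t$ and $t^{-2/d}$ for $d<4$, $d=4$ and $d>4$, respectively. To my knowledge, matching bounds have not been available for this family when $\theta\ge0$.

### 1.3 New results

**Theorem 1.** Let $\gamma_i$ be independent standard normal variables. For every initial law,
$$
Z_t\longrightarrow\sum_{i\ge1}\frac{2\gamma_i^2}{\lambda_iB(\lambda_i)}\qquad\text{in law on }[0,\infty].
$$
For every admissible $\nu$, in particular for every starting point,
$$\lim_{t\to\infty}t\,\mathbb E^\nu W(\mu_t,\mu)^2=\Sigma .$$
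The latter convergence is uniform on each $\mathscr P_k$.

For the Euclidean model with $\beta\le0\le\theta$, set $c_{d,\alpha}=\frac{\Gamma(1+\alpha-d/2)}{(4\pi)^{d/2}\Gamma(1+\alpha)}$ when $\beta<0$, and define
$$
F(\ell)=\begin{cases}
\displaystyle \frac{c_{d,\alpha}}q\Big(\int_{\mathbb S^{d-1}}h^\beta d\omega\Big)\log\ell,&\theta=0,\\[3mm]
\displaystyle c_{d,\alpha}\Big(\int_{\{\Phi\le1\}}h^\beta dx\Big)\ell^{\theta/q},&\theta>0,\ \beta<0,\\[3mm]
\displaystyle \frac{q\,|\mathbb S^{d-1}|\,|\{\Phi\le1\}|}{2(2\pi)^d(d+q)}\,\ell^{1+d/q},&\beta=0.
\end{cases}
$$

**Theorem 2.** In the Euclidean model, suppose that $B(\lambda)/\lambda^\alpha\to b\in(0,\infty)$ as $\lambda\to\infty$.

1. If $\theta<0$, then $\Sigma<\infty$, and Theorem 1 gives the exact asymptotics.
2. If $\beta\le0\le\theta$, then
$$\frac{tW(\mu_t,\mu)^2}{F(\log t)}\longrightarrow\frac2b .$$
This holds in probability for every initial law. It holds in $L^1$ for every admissible law, and uniformly on $\mathscr P_k$.
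3. If $\beta>0$, then $\mathbb E^\nu W(\mu_t,\mu)^2\asymp t^{-2/(d-2\alpha)}$ for every admissible $\nu$.

If only $\liminf B(\lambda)/\lambda^\alpha>0$ is assumed, as in [LW], the upper bounds in expectation remain valid up to constant factors.

In case 3 we determine the order but not a limiting constant.

For the Ornstein–Uhlenbeck generator $\Delta-x\cdot\nabla$ with $B(\lambda)=\lambda$, the results for $\mathbb EW(\mu_t,\mu)^2$ are as follows.

| $d$ | Best upper bound from [W1, LW, SWWZ, PP] | This paper |
|---|---|---|
| $1$ | $(4\pi^2/3+o(1))/t$ | $\sim\pi^2/(3t)$ |
| $2$ | $O(t^{-1}\log t)$ | $\sim2t^{-1}\log\log t$ |
| $3$ | $O(t^{-1/2})$ | $\sim2t^{-1}\log t$ |
| $4$ | $O(t^{-1/2}\log t)$ | $\sim(\log t)^3/(12t)$ |
| $\ge5$ | $O(t^{-2/d})$ | $\asymp t^{-2/(d-2)}$ |

**Sources of ideas.** We use the comparison of $W_2$ with $H^{-1}$ from [AST, L, P]. The approximation argument in Section 3 is related to the directional differentiability argument of [GKNR]. Two smoothing scales were used in [AG]. Location-dependent scales appear in work on independent Gaussian samples by Talagrand, Ledoux–Zhu and Caglioti–Pieroni; see [CP]. The Bernstein inequality below follows [GGW, WWZ, SW]. The eigenvalue count is a form of Neumann bracketing.

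## 2. Three tools

Unless stated otherwise, $\mathbb P$ and $\mathbb E$ refer to the stationary process. A function is *centered* if it has $\mu$-mean zero. For centered $g$, put $\|g\|_{-1}^2=\langle g,A^{-1}g\rangle$.

**Lemma 3.**

(a) Let $g_0,g_1\in L^2(\mu)$ be probability densities with $g_0\ge a>0$. Then
$$W(g_0\mu,g_1\mu)\le2a^{-1/2}\|g_1-g_0\|_{-1}.$$
The factor $2$ can be omitted if also $g_1\ge a$.

(b) For $f\in C_c^2(M)$ and every probability measure $\nu$,
$$(1+\operatorname{Lip}|\nabla f|)\,W(\nu,\mu)^2\ge2(\nu-\mu)(f)-\mathcal E(f).$$

*Proof.* (a) For bounded Lipschitz $\varphi$, the Hopf–Lax evolution $\varphi_s$ satisfies $\partial_s\varphi_s=-|\nabla\varphi_s|^2/2$ almost everywhere. Let $g_s=g_0+r(s)(g_1-g_0)$, where $r(0)=0$ and $r(1)=1$, and suppose $g_s\ge a_s>0$. Then
$$
\frac d{ds}\mu(g_s\varphi_s)\le|r'|\,\|g_1-g_0\|_{-1}\mathcal E(\varphi_s)^{1/2}-\frac{a_s}2\mathcal E(\varphi_s)\le\frac{r'^2}{2a_s}\|g_1-g_0\|_{-1}^2 .
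$$
Integrate and apply Kantorovich duality. For the first claim take $r=1-(1-s)^2$ and $a_s=a(1-s)^2$. For the second take $r=s$ and $a_s=a$.

(b) Put $L=\operatorname{Lip}|\nabla f|$. Integration along a shortest curve gives
$$f(y)-f(x)\le\rho(x,y)|\nabla f|(x)+\tfrac L2\rho(x,y)^2\le\tfrac12|\nabla f|^2(x)+\tfrac{1+L}2\rho(x,y)^2.$$
Integrate against an optimal coupling. ∎

Put $\bar f=f-\mu(f)$ and $\xi_t(f)=\sqrt t\,\mu_t(\bar f)$. Let $\mathcal E_B$ be the quadratic form of $B(A)$, and let $\mathcal G$ be the set of centered $g$ with $\mathcal E_B(g)\le1$. Define
$$
v(f)=\langle\bar f,B(A)^{-1}\bar f\rangle=\sup_{g\in\mathcal G}\mu(fg)^2,\qquad m(f)=\sup_{g\in\mathcal G}|\mu(\bar fg^2)|.
$$
Both $\sqrt v$ and $m$ are seminorms. The spectral gap gives $v(f)\le C\|f\|_2^2$ and $m(f)\le C\|f\|_\infty$.

**Lemma 4.**

(a) $\mathbb E\xi_t(f)^2\le2v(f)$ for $f\in L^2(\mu)$.

(b) If $f$ is bounded, $v(f)\vee m(f)\le K$ and $0<\delta\le1$, then
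$$\mathbb P(|\mu_t(\bar f)|>\delta)\le2e^{-t\delta^2/(6K)}.$$

(c) Let $t_k\to\infty$, and let $f_k$ be bounded functions with $v(f_k)\to v_\infty<\infty$ and $m(f_k)=o(\sqrt{t_k})$. Then $\xi_{t_k}(f_k)$ converges to $N(0,2v_\infty)$ in law and with all moments.

*Proof.* Part (a) follows from $\mathbb E\xi_t(f)^2=2\int_0^t(1-s/t)\langle\bar f,P^B_s\bar f\rangle ds$.

Put $R=\varepsilon\bar f-B(A)$, where $|\varepsilon|m<1$. For $\|g\|_2=1$, writing $g=\mu(g)+\bar g$ gives
$$\langle g,Rg\rangle\le2|\varepsilon|\sqrt{v\,\mathcal E_B(g)}-(1-|\varepsilon|m)\mathcal E_B(g)\le\frac{\varepsilon^2v}{1-|\varepsilon|m}.$$
By the Feynman–Kac formula,
$$
\mathbb Ee^{\varepsilon t\mu_t(\bar f)}=\langle1,e^{tR}1\rangle\le\|e^{tR}\|\le\exp\frac{t\varepsilon^2v}{1-|\varepsilon|m}.\tag{1}
$$
Markov's inequality with $\varepsilon=\pm\delta/(4K)$ proves (b).

For (c), fix $s\in\mathbb R$ and take $\varepsilon=s/\sqrt t$ and $g=1+\varepsilon B(A)^{-1}\bar f$, omitting the index $k$. Then $\|g-1\|_2\to0$ and $\langle g,Rg\rangle\ge\varepsilon^2v(1-|\varepsilon|m)$. Jensen's inequality for the spectral measure gives
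$$\langle g,e^{tR}g\rangle\ge\|g\|_2^2\exp\big(t\langle g,Rg\rangle/\|g\|_2^2\big)\ge e^{s^2v_\infty+o(1)}.$$
Since $\|e^{tR}\|$ stays bounded, we may replace $g$ by $1$ with error $o(1)$. Together with (1), this shows that the moment generating functions converge to $e^{s^2v_\infty}$. ∎

Applying (c) to linear combinations gives its multivariate version. By (a) and approximation, convergence in law and of second moments extends to any fixed finite family in $L^2(\mu)$.

**Lemma 5.** For every $\nu$, the process $Y$ started from $\nu$ can be coupled with a stationary copy $Y'$ so that $Y_s=Y'_s$ for all $s\ge\tau$, where $\tau<\infty$ almost surely. With $D=\int_0^\tau\rho(Y_s,Y'_s)^2ds<\infty$, we have
$$|\sqrt{Z_t}-\sqrt{Z'_t}|\le\sqrt D.\tag{2}$$
If $\nu$ is admissible, then $\mathbb ED<\infty$.

*Proof.* Since $\|p_1(x,\cdot)\|_2^2=p_2(x,x)\ge1$, the spectral gap gives
$$\|\delta_xP_u-\mu\|_{TV}\le p_2(x,x)^{1/2}e^{\lambda_1(1-u)}\qquad(u\ge0).$$
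Consequently
$$\|\delta_xP^B_s-\mu\|_{TV}\le p_2(x,x)^{1/2}e^{\lambda_1-sB(\lambda_1)}.$$
Thus $\|\nu P_s^B-\mu\|_{TV}\to0$ for every $\nu$, exponentially fast in case (a). In cases (b) and (c), $\nu P_1^B$ has an $L^2$ density, so the decay is again exponential.

We use the maximal coupling theorem [G]. It couples two random sequences in a Polish space so that, for every $k$, the probability that they differ at some index $\ge k$ equals the total variation distance between the laws of those tails. Apply it to the path segments of unit length. This gives $\mathbb P(\tau>k)=\|\nu P_k^B-\mu\|_{TV}$ for integers $k$. Paths are locally bounded, so $D<\infty$. Pairing $Y_s$ with $Y'_s$ proves (2).

The Poincaré inequality implies that $\rho_o$ has all moments under $\mu$ [BGL, §4.4]. By Cauchy–Schwarz and the exponential tail of $\tau$, it remains to check that
$$\int_0^1\mathbb E^\nu\rho_o(Y_s)^2ds<\infty,\qquad\sup_{s\ge1}\mathbb E^\nu\rho_o(Y_s)^4<\infty.$$
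These are immediate in cases (b) and (c).

In case (a), choose $c$ so that $f=(\rho_o^4-c)_+\in H^1(\mu)$ vanishes on a relatively compact neighbourhood $O$ of $\operatorname{supp}\nu$. Extend $P_uf$ by zero to $u<0$. The result is a weak solution of the heat equation on $\mathbb R\times O$, with the Neumann condition on $\partial M$. Moser's local $L^2$-to-$L^\infty$ estimate [St, §2] yields
$$\sup_{u\ge0}\ \sup_{\operatorname{supp}\nu}P_uf\le C\sup_{u\ge0}\|P_uf\|_2\le C\|f\|_2 .$$
Subordination now gives $\sup_{s\ge0}\mathbb E^\nu\rho_o(Y_s)^4<\infty$. ∎

## 3. Proof of Theorem 1

Use the coupling of Lemma 5. In this section $\xi_t$ is computed from the stationary process $Y'$. Put
$$\xi_i=\xi_t(\phi_i),\qquad\Xi_t^N=\sum_{i=1}^N\xi_i^2/\lambda_i,\qquad\Xi_t=\Xi_t^\infty .$$
By Lemma 4, $\Xi_t^N$ converges in law to the $N$th partial sum of the asserted limit, and its mean converges too.

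**Step 1: lower bound.** Choose $\psi_i\in C_c^\infty(M)$ close to $\phi_i$ in $H^1(\mu)$, and set
$$f=t^{-1/2}\sum_{i\le N}\lambda_i^{-1}\xi_i\psi_i.$$
Both $\operatorname{Lip}|\nabla f|$ and $t|(\mu_t-\mu_t')(f)|\le2\tau\|f\|_\infty$ tend to zero in probability. Moreover,
$$
t\big[2(\mu'_t-\mu)(f)-\mathcal E(f)\big]=2\sum_{i\le N}\frac{\xi_i\,\xi_t(\psi_i)}{\lambda_i}-\sum_{i,j\le N}\frac{\xi_i\xi_j}{\lambda_i\lambda_j}\mathcal E(\psi_i,\psi_j).
$$
As $\psi_i\to\phi_i$, the right side tends to $\Xi_t^N$ in $L^1$, uniformly in $t$, by Lemma 4(a). Lemma 3(b) therefore gives
$$(\Xi_t^N-Z_t)_+\to0\quad\text{in probability, for every }N.\tag{3}$$

If $\Sigma=\infty$, the limiting series diverges almost surely. Hence $Z_t\to\infty$ in probability. This is uniform on $\mathscr P_k$, because there $\mathbb P^\nu\le k\mathbb P^\mu$. The theorem follows in this case.

From now on assume $\Sigma<\infty$. Then $\sup_t\mathbb E(\Xi_t-\Xi_t^N)\to0$ as $N\to\infty$. So $\Xi_t$ has the asserted limit law and $\mathbb E\Xi_t\to\Sigma$. In particular, $\Xi_t$ is uniformly integrable along every sequence $t\to\infty$.

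**Step 2: stationary upper bound.** The measure $\mu_t'$ has compact support, so $\mu'_tP_r$ has the $L^2$ density
$$g_r=1+t^{-1/2}\sum_{i\ge1}e^{-r\lambda_i}\xi_i\phi_i.$$
Lemma 3(a) and weak lower semicontinuity of $W$ as $r\downarrow0$ give $Z_t'\le4\Xi_t$.

Now choose bounded centered $\psi_i$ close to $\phi_i$ in $L^2$. Set $g=1+t^{-1/2}\sum_{i\le N}\xi_i\psi_i$. Then $\delta_t=\|g-1\|_\infty\to0$ in probability. On $\{\delta_t<1\}$, the two assertions of Lemma 3(a) give
$$
\sqrt{1-\delta_t}\;W(g_r\mu,\mu)\le\|g-1\|_{-1}+2\|g_r-g\|_{-1}\le\|g_r-1\|_{-1}+3\|g_r-g\|_{-1}.
$$
Letting $r\downarrow0$, we obtain
$$
\sqrt{(1-\delta_t)Z'_t}\le\sqrt{\Xi_t}+3\sqrt{\Xi_t-\Xi_t^N}+3\sum_{i\le N}|\xi_i|\,\|\phi_i-\psi_i\|_{-1}.
$$
The last two terms can be made arbitrarily small in $L^2$, uniformly in $t$. Combining this with (3) for $Y'$ shows that $Z'_t-\Xi_t\to0$ in probability. Since $Z_t'\le4\Xi_t$,
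$$\mathbb E|Z_t'-\Xi_t|\to0.\tag{4}$$

**Step 3: arbitrary initial laws.** For every compactly supported probability measure $\sigma$,
$$W(\varepsilon\sigma+(1-\varepsilon)\mu,\mu)=o(\sqrt\varepsilon).\tag{5}$$
Indeed, let $g$ be a bounded probability density. Convexity of $W^2$ and Lemma 3(a) bound the left side by $\sqrt\varepsilon\,W(\sigma,g\mu)+2\varepsilon\|g-1\|_{-1}$. Since $\mu$ has full support, $W(\sigma,g\mu)$ can be made arbitrarily small.

Fix $s$, and let $\tilde\mu$ be the empirical measure of $Y'$ on $[s,t]$. On $\{\tau\le s\}$ we have $\mu_t=\frac st\mu_s+(1-\frac st)\tilde\mu$. On this event, convexity and (5) give
$$\sqrt{Z_t}\le\sqrt{t-s}\,W(\tilde\mu,\mu)+o(1)\quad\text{almost surely}.$$
The first term on the right has the law of $\sqrt{Z'_{t-s}}$. Let $t\to\infty$ and then $s\to\infty$. Together with (3), this proves convergence in law.

For admissible $\nu$, the bound $Z_t\le8\Xi_t+2D$ gives uniform integrability, and hence convergence of the means.

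**Step 4: uniformity.** Under $\mathbb P^\mu$, let $Z_t^{(s)}$ denote $Z_t$ evaluated on the path shifted by $s$. The shift changes each $\xi_i$ by at most $2s/\sqrt t$ in $L^2$. Thus (4) and the uniform bound on $\mathbb E(\Xi_t-\Xi_t^N)$ give $\mathbb E|Z_t-Z_t^{(s)}|\to0$.

For $\nu=g\mu\in\mathscr P_k$,
$$|\mathbb E^\nu Z_t-\mathbb EZ_t|\le k\,\mathbb E|Z_t-Z_t^{(s)}|+\mathbb E\big[|P_s^Bg-1|(Y_0)\,Z_t\big].$$
Here $|P_s^Bg-1|\le k$ and $\|P_s^Bg-1\|_2\le ke^{-sB(\lambda_1)}$. Use uniform integrability, letting first $t\to\infty$ and then $s\to\infty$. ∎

## 4. Histograms in the Euclidean model

From now on assume at least that $B(\lambda)\ge c\lambda^\alpha$ for large $\lambda$. Constants $C$ do not depend on $t$, on the cubes and partitions below, or on the small parameters $\varepsilon,\eta,\delta$. Constants $C_\eta$ may depend on $\eta$.

### 4.1 A diagonal model for the energy

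Homogeneity and Euler's identity give $h(x)\asymp|x|^{q-1}$. For $z\in\mathbb Z^d$, set
$$Q_z=z+[0,1)^d,\qquad h_z=1+h(z),\qquad w_z=e^{-\Phi(z)}.$$
On $Q_z$,
$$V=-\Phi(z)+O(1+|z|+|z|^{q-1}),\qquad|\nabla V|\le Ch_z.\tag{6}$$
With $u=fe^{V/2}$, define
$$H_z(f)=\int_{Q_z}(|\nabla u|^2+h_z^2u^2)\,dx,\qquad H=\sum_zH_z .$$

For every $\eta\in(0,1)$,
$$|\mathcal E(f)-H(f)|\le\eta H(f)+C_\eta\|f\|_2^2.\tag{7}$$
To prove this, write $V=-\tilde\Phi+\tilde U$, where $\tilde\Phi\in C^2(\mathbb R^d)$ equals $\Phi$ outside the unit ball. For $f\in C_c^1$,
$$\mathcal E(f)=\int|\nabla u+\tfrac12u\nabla\tilde\Phi-\tfrac12u\nabla\tilde U|^2.$$
Integration by parts gives
$$\int|\nabla u+\tfrac12u\nabla\tilde\Phi|^2=\int|\nabla u|^2+\big(\tfrac14|\nabla\tilde\Phi|^2-\tfrac12\Delta\tilde\Phi\big)u^2.$$
The potential in parentheses is $(1+o(1))h_z^2$ on $Q_z$ as $|z|\to\infty$, and $\nabla\tilde U$ is bounded. Young's inequality and density prove (7).

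Let $e_{z,j}$, $j\ge1$, be the normalized functions $\prod_l\cos(\pi k_l(x_l-z_l))$ on $Q_z$, where $k\in\mathbb N_0^d$, listed by increasing $|k|$. Put
$$\Lambda_{z,j}=\pi^2|k|^2+h_z^2\asymp j^{2/d}+h_z^2,\qquad\hat f(z,j)=\int_{Q_z}u\,e_{z,j}\,dx.$$
Then
$$\mu(f^21_{Q_z})=\sum_j\hat f(z,j)^2,\qquad H_z(f)=\sum_j\Lambda_{z,j}\hat f(z,j)^2.$$

Only finitely many $\Lambda_{z,j}$ lie below any given level. Therefore (7) has the following consequences:

- The spectrum of $A$ is discrete, and $H\le C\mathcal E$ on centered functions.
- For each $\eta$, we have $\mathcal E\ge(1-\eta)H$ on a subspace of finite codimension.
- By min–max, $\Sigma\le C\sum_{z,j}\Lambda_{z,j}^{-1-\alpha}$.

If $\theta<0$, then $\beta<0$, and the last sum is at most $C\sum_zh_z^\beta<\infty$. **This proves part 1 of Theorem 2.**

### 4.2 The negative Sobolev norm of a histogram

A *resolution* is a finitely supported family $n=(n_z)$ with $n_z\in\{0,1,2,4,8,\dots\}$. Divide each $Q_z$ with $n_z\ge1$ into $n_z^d$ equal cubes. Regard the rest of $\mathbb R^d$ as a single cell $O_n$.

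Let $\Pi_n$ be conditional expectation under $\mu$ for this partition. Define
$$
g_n=\sum_{\text{cells }Q}\frac{\mu_t(Q)}{\mu(Q)}1_Q,\qquad T(n)=\sum_z\sum_{j\le n_z^d}\Lambda_{z,j}^{-1-\alpha}.
$$
In particular $g_0=1$. Transporting within cells and using $\mathbb E\mu_t=\mu$ gives
$$
\mathbb EW(\mu_t,g_n\mu)^2\le d\sum_{n_z\ge1}\mu(Q_z)n_z^{-2}+4\int_{O_n}|x|^2d\mu.\tag{8}
$$

We also have
$$n_z^2\,\mu\big(1_{Q_z}|f-\Pi_nf|^2\big)\le C_0H_z(f).\tag{9}$$
For $1\le n_z\le h_z$, this follows from $\mu(1_{Q_z}f^2)\le h_z^{-2}H_z(f)$. For $n_z>h_z$, the function $V$ has bounded oscillation on each cell. The Poincaré inequality on cubes then applies, and $\mu(1_{Q_z}|\nabla f|^2)\le CH_z(f)$ by (6).

**Lemma 6.**

(a) If $n'\ge2n$, then $t\,\mathbb E\|g_{n'}-g_n\|_{-1}^2\le C\big(1+T(n')-T(n)\big)$.

(b) If $B(\lambda)\sim b\lambda^\alpha$, then $t\,\mathbb E\|g_{n'}-1\|_{-1}^2\le(2/b+\eta)T(n')+C_\eta$ for every $n'$ and $\eta>0$.

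*Proof.* Take $n=0$ in (b). The operator $\Pi=\Pi_{n'}-\Pi_n$ is an orthogonal projection onto a space of centered functions, of dimension at most $\sum_z(n'_z)^d$. Choose an orthonormal basis $(\psi_j)$ of this space diagonalizing $\Pi A^{-1}\Pi$, with eigenvalues $\lambda_1^{-1}\ge\sigma_1\ge\sigma_2\ge\cdots$. Then
$$t\|g_{n'}-g_n\|_{-1}^2=\sum_j\sigma_j\xi_t(\psi_j)^2.$$
Let $\Psi$ be a nondecreasing concave majorant of $\sigma\mapsto1/B(1/\sigma)$ on $(0,\lambda_1^{-1}]$. Jensen's inequality for the spectral measure gives $v(\psi_j)\le\Psi(\sigma_j)$. Hence
$$t\,\mathbb E\|g_{n'}-g_n\|_{-1}^2\le2\sum_j\sigma_j\Psi(\sigma_j).\tag{10}$$

The $\sigma_j$ are also the nonzero eigenvalues of $A^{-1/2}\Pi A^{-1/2}$. They are therefore the min–max values of $\|\Pi f\|_2^2/\mathcal E(f)$ on centered functions.

Impose the two linear conditions $\mu(f1_{O_n})=\mu(f1_{O_{n'}})=0$. Then $\Pi f=0$ on $O_{n'}$. On each remaining unit cube,
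$$\mu(1_{Q_z}|\Pi f|^2)\le\mu(1_{Q_z}f^2),\qquad n_z^2\,\mu(1_{Q_z}|\Pi f|^2)\le C_0H_z(f).$$
Given $\lambda>0$, the inequality $\lambda\,\mu(1_{Q_z}|\Pi f|^2)\le H_z(f)$ is thus automatic if $n_z^2\ge C_0\lambda$. Otherwise, either of the following sets of conditions ensures it:

- $\Pi_{n'}f=0$ on $Q_z$, which amounts to $(n_z')^d$ conditions;
- $\hat f(z,j)=0$ whenever $\Lambda_{z,j}<\lambda$.

In each cube, choose the smaller set.

Let $L_1\le L_2\le\cdots$ list the numbers $\Lambda_{z,j}\vee(n_z^2/C_0)$ with $j\le(n'_z)^d$. Taking $\lambda=L_i$, we have shown that $L_i\|\Pi f\|_2^2\le H(f)$ on a subspace of codimension at most $i+1$. If $\mathcal E\ge\kappa H$ on a subspace of codimension $K$ among centered functions, min–max gives
$$\sigma_{K+2+i}\le(\kappa L_i)^{-1}.\tag{11}$$

For (a), take $K=0$, $\kappa=1/C$ and $\Psi(\sigma)=C\sigma^\alpha$. We have
$$\sum_iL_i^{-1-\alpha}\le T(n')-T(n)+C\sum_zn_z^d(n_z^2+h_z^2)^{-1-\alpha}.$$
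The last sum is at most $C(T(2n)-T(n))\le C(T(n')-T(n))$. This proves (a).

For (b), take $\kappa=1-\eta$ and $K=K_\eta$. If $\alpha<1$, use $\Psi(\sigma)=(b^{-1}+\eta)\sigma^\alpha+C_\eta\sigma$. The contribution of its last term is at most $\eta T(n')+C'_\eta$, because only finitely many $\Lambda_{z,j}$ lie below any level. If $\alpha=1$, concavity gives $B(\lambda)\ge b\lambda$, so use $\Psi(\sigma)=\sigma/b$. Now (10) and (11) prove (b), after renaming $\eta$. ∎

### 4.3 Choice of resolution

For $\ell>0$, set $n^\ell_z=0$ if $\Phi(z)>\ell$. Otherwise let $n_z^\ell$ be the largest power of two not exceeding $e^{(\ell-\Phi(z))/2}$. By (6) and (8),
$$\mathbb EW(\mu_t,g_{n^\ell}\mu)^2\le e^{-\ell+o(\ell)}.\tag{12}$$

**Lemma 7.** If $\beta\le0\le\theta$, then $T(n^\ell)\sim F(\ell)$ as $\ell\to\infty$.

*Proof.* Suppose $\beta<0$. As $|z|\to\infty$, Riemann summation gives
$$\sum_j\Lambda_{z,j}^{-1-\alpha}\sim\frac{h_z^\beta}{(2\pi)^d}\int_{\mathbb R^d}\frac{dy}{(1+|y|^2)^{1+\alpha}}=c_{d,\alpha}h_z^\beta.$$
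The terms with $j>n_z^d$ contribute $O(n_z^\beta)$. Uniformly for $\Phi(z)\le(1-\eta)\ell$, this is $o(h_z^\beta)$, because $n^\ell_z/h_z\to\infty$ there. Polar coordinates give
$$c_{d,\alpha}\sum_{\Phi(z)\le\ell}h_z^\beta\sim c_{d,\alpha}\int_{\{1\le\Phi\le\ell\}}h^\beta dx\sim F(\ell).$$
So $T(n^\ell)$ lies asymptotically between $F((1-\eta)\ell)$ and $F(\ell)$. Let $\eta\downarrow0$.

If $\beta=0$, comparison with a radial integral gives, for $n_z\ge1$,
$$\sum_{j\le n_z^d}\Lambda_{z,j}^{-d/2}=\frac{|\mathbb S^{d-1}|}{(2\pi)^d}\log n_z+O(1+\log h_z).$$
The errors sum to $O(\ell^{d/q}\log\ell)$. Finally,
$$\sum_{\Phi(z)\le\ell}\log n^\ell_z\sim\frac12\int(\ell-\Phi)_+dx=\frac{q\,|\{\Phi\le1\}|}{2(d+q)}\,\ell^{1+d/q}.\qquad∎$$

## 5. Exact constants: part 2 of Theorem 2

Assume $\beta\le0\le\theta$ and $B(\lambda)\sim b\lambda^\alpha$. Fix $\varepsilon\in(0,1)$ and set
$$n=n^{(1-\varepsilon)\log t},\qquad n'=n^{(1+\varepsilon)\log t}.$$
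For large $t$ we have $n'\ge2n$. There are $t^{o(1)}$ indices $z$ with $n_z\ge1$. Uniformly over them,
$$e^V=w_zt^{o(1)}\ \text{on }Q_z,\qquad h_z=t^{o(1)},\qquad n_z^2/w_z\le t^{1-\varepsilon}.\tag{13}$$

Put $p=d\vee2$. Then $\|ge^{V/2}\|_{L^p(dx)}\le C$ for $g\in\mathcal G$. For $d\le2$ this follows from the spectral gap. For $d=3,4$, the map $g\mapsto ge^{V/2}$ is bounded from $L^2(\mu)$ to $L^2(dx)$, and from $H^1(\mu)$ to $H^1(\mathbb R^d)$ by (7). By interpolation it is bounded from $D(A^{\alpha/2})$ to $H^\alpha(\mathbb R^d)$. The set $\mathcal G$ is bounded in the former space, and the latter embeds in $L^d$ because $d-2\alpha\le2$.

Hölder's inequality and $e^V\in L^1\cap L^\infty$ now give
$$
v(f)\le C\|fe^{V/2}\|^2_{L^{p/(p-1)}(dx)},\qquad m(f)\le C\|f\|_{L^{p^*}(dx)},\tag{14}
$$
where $p^*=p/(p-2)\in\{\infty,3,2\}$.

### 5.1 Upper bound

Let $Q$ be a cell of the resolution $n$, and put $f=1_Q/\mu(Q)$. If $Q\subset Q_z$, then (13) and (14) give
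$$v(f)\vee m(f)\le t^{o(1)}w_z^{-1}n_z^{2d/p}\le t^{1-\varepsilon+o(1)}.$$
The same final bound holds for $Q=O_n$. Indeed, then $v\vee m\le C/\mu(O_n)$, and $O_n$ contains a cube $Q_z$ with $\Phi(z)=(1-\varepsilon+o(1))\log t$.

The number of cells is polynomial in $t$. By Lemma 4(b), for fixed $\delta\in(0,1)$ the probability that $\|g_n-1\|_\infty>\delta$ decays faster than every power of $t$. Since $\mathbb EW(\mu_t,\mu)^4\le C\mu(|x|^4)$, this event contributes $o(1)$ to $\mathbb EZ_t$.

Outside this event, Lemma 3(a) gives
$$W(\mu_t,\mu)\le W(\mu_t,g_{n'}\mu)+(1-\delta)^{-1/2}\big(2\|g_{n'}-g_n\|_{-1}+\|g_n-1\|_{-1}\big).$$
By (12) and Lemma 6,
$$
\sqrt{\mathbb EZ_t}\le o(1)+(1-\delta)^{-1/2}\Big(C\sqrt{1+T(n')-T(n)}+\sqrt{(2/b+\eta)T(n)+C_\eta}\Big).
$$
Divide by $\sqrt{F(\log t)}$ and apply Lemma 7. The function $F$ is regularly varying and tends to infinity. Letting $t\to\infty$ and then $\varepsilon,\eta,\delta\downarrow0$, we obtain
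$$\limsup_{t\to\infty}\frac{\mathbb EZ_t}{F(\log t)}\le\frac2b.\tag{15}$$

### 5.2 Lower bound

We construct a random test function for Lemma 3(b).

**Step 1: approximate eigenfunctions.** Fix a small $\eta>0$. Mollifying $\tilde U$ and adding a constant produces $\tilde V\in C^2$ such that:

- $0\le\tilde V-V\le\eta$;
- $\nabla(\tilde V-V)$ is bounded;
- the first two derivatives of $\tilde V$ grow at most polynomially.

Choose $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\int\chi^2\ge1-\eta$. For $i=(z,j)$, define
$$\chi_z=\chi(\cdot-z)e^{(V-\tilde V)/2},\qquad f_i=\chi_z\,e_{z,j}\,e^{-V/2}\in C_c^2.$$
We have $0\le\chi_z\le1$, $|\nabla\chi_z|\le C_\eta$ and $\int\chi_z^2\ge1-2\eta$. Thus
$$H_z(\chi_zg)\le(1+\eta)H_z(g)+C_\eta\,\mu(1_{Q_z}g^2).\tag{16}$$

Since $\mu(f_ig)=\widehat{\chi_zg}(z,j)$, it follows that
$$\sum_i\mu(f_ig)^2\le\|g\|_2^2,\qquad\sum_i\Lambda_i\mu(f_ig)^2\le C_\eta H(g).$$
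Interpolation gives $\sum_i\Lambda_i^\alpha\mu(f_ig)^2\le C_\eta$ for $g\in\mathcal G$. Hence, for finite sums,
$$v\Big(\sum_ic_if_i\Big)\le C_\eta\sum_ic_i^2\Lambda_i^{-\alpha}.\tag{17}$$
Taking $g=1$ above also shows that $\sum_i\mu(f_i)^2\le1$.

Discard a finite set $J_0$ of indices, depending on $\eta$ but not on $t$. By (7) and (16), we can choose it so that, on the remaining indices,
$$\mathcal E\Big(\sum_ic_if_i\Big)\le(1+4\eta)\sum_ic_i^2\Lambda_i.\tag{18}$$
Since $e_{z,j}^2\le2^d$, we can also ensure that $1-C\eta\le\|\bar f_i\|_2^2\le1$.

The function $1/B$ is convex and decreasing. After enlarging $J_0$, Jensen's inequality therefore gives
$$v(f_i)\ge\frac{\|\bar f_i\|_2^2}{B\big(\mathcal E(f_i)/\|\bar f_i\|_2^2\big)}\ge\frac{1-C\eta}{b\Lambda_i^\alpha},\qquad i\notin J_0.\tag{19}$$

Let $J=\{(z,j):j\le n_z^d\}\setminus J_0$, and put
$$\varphi=t^{-1/2}\sum_{i\in J}\Lambda_i^{-1}\xi_t(f_i)f_i,\qquad G=\sum_{i\in J}\Lambda_i^{-1}\xi_t(f_i)^2.$$
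Lemma 3(b) and (18) give
$$(1+\|\nabla^2\varphi\|_\infty)\,Z_t\ge(1-4\eta)G.\tag{20}$$

**Step 2: the Hessian tends to zero.** On $Q_z$, write
$$\varphi=\chi(\cdot-z)\,w_z^{1/2}e^{-\tilde V/2}K_z,\qquad K_z=w_z^{-1/2}\sum_{j:(z,j)\in J}\Lambda_{z,j}^{-1}\,\mu_t(\bar f_{z,j})\,e_{z,j}.$$
The factor multiplying $K_z$ has $C^2$ norm at most $t^{o(1)}$.

Fix $x\in Q_z$ and a multi-index $a$ with $|a|\le2$. Then $\partial^aK_z(x)=\mu_t(\bar\psi)$, where
$$\psi=w_z^{-1/2}\sum_{j\le n_z^d}c_jf_{z,j}$$
with deterministic coefficients $|c_j|\le C$. Since $d-2\alpha\le2$, (17) gives
$$v(\psi)\le C_\eta w_z^{-1}\sum_{j\le n_z^d}j^{2/d-1}\le C_\eta w_z^{-1}n_z^2.$$
The function $\sum_jc_je_{z,j}$ has $L^2$ norm at most $Cn_z^{d/2}$ and supremum norm at most $Cn_z^d$. Its $L^{p^*}$ norm is therefore at most $Cn_z^{2d/p}\le Cn_z^2$. So (14) gives $m(\psi)\le t^{o(1)}w_z^{-1}n_z^2$.

By (13) and Lemma 4(b),
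$$\mathbb P\big(|\partial^aK_z(x)|>t^{-\varepsilon/4}\big)\le2\exp(-t^{\varepsilon/2-o(1)}).$$
Deterministically, $\|K_z\|_{C^3}\le t^C$ for large $t$. A union bound over a grid of mesh $t^{-C-1}$ shows that $\max_z\|K_z\|_{C^2}=O(t^{-\varepsilon/4})$ with probability tending to one. Hence
$$\|\nabla^2\varphi\|_\infty\to0\quad\text{in probability}.\tag{21}$$

**Step 3: concentration of $G$.** Put $\zeta_i=\xi_t(\Lambda_i^{\alpha/2}f_i)$ and $\omega_i=\Lambda_i^{-1-\alpha}$. Then
$$G=\sum_{i\in J}\omega_i\zeta_i^2,\qquad\sum_{i\in J}\omega_i=T(n)+O(1)\to\infty.$$
Uniformly for $i\in J$, (17) and (13) give
$$v(\Lambda_i^{\alpha/2}f_i)\le C_\eta,\qquad m(\Lambda_i^{\alpha/2}f_i)\le C\Lambda_i^{1/2}\|f_i\|_\infty\le t^{(1-\varepsilon)/2+o(1)}.$$

Consider any sequence of times tending to infinity, and any corresponding pairs $i,i'\in J$. Pass to a subsequence on which the Gram matrix of the two functions with respect to $v$ converges. By Lemma 4(c), $(\zeta_i,\zeta_{i'})$ then converges, with all moments, to a centered Gaussian pair. Consequently, uniformly in $i,i'\in J$,
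$$\mathbb E\zeta_i^2=2\Lambda_i^\alpha v(f_i)+o(1),\qquad\operatorname{Cov}(\zeta_i^2,\zeta_{i'}^2)=2(\mathbb E\zeta_i\zeta_{i'})^2+o(1).$$
In particular, (19) gives $\mathbb EG\ge(2/b)(1-C\eta-o(1))T(n)$.

Let $\Gamma$ be the covariance matrix of $(\sqrt{\omega_i}\,\zeta_i)_{i\in J}$. By Lemma 4(a) and (17), its operator norm is at most $C_\eta$ and its trace is at most $C_\eta T(n)$. Thus
$$\operatorname{Var}G=2\operatorname{tr}\Gamma^2+o(T(n)^2)=o(T(n)^2).$$
Combine Chebyshev's inequality with (20), (21) and Lemma 7. Since $\eta$ and $\varepsilon$ are arbitrary,
$$\Big(\frac2b-\frac{Z_t}{F(\log t)}\Big)_+\to0\quad\text{in probability}.\tag{22}$$

### 5.3 Conclusion

The variable in (22) is bounded, so it tends to zero in $L^1$. The identity $|x|=x+2(-x)_+$ and (15) then give $Z_t/F(\log t)\to2/b$ in $L^1(\mathbb P^\mu)$.

Domination by $k\mathbb P^\mu$ gives uniform convergence on $\mathscr P_k$. Since $F(\log t)\to\infty$, inequality (2) transfers convergence in probability to every initial law, and $L^1$ convergence to every admissible law. This proves part 2. ∎

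If only $B(\lambda)\ge c\lambda^\alpha$ is assumed, apply Lemmas 3(a) and 6(a) with $n=0$ and $n'=n^{2\log t}$. Together with (12) and Lemma 7, they give $\mathbb EZ_t\le CF(\log t)$. This bound transfers to other initial laws in the same way.

## 6. Higher dimensions: part 3 of Theorem 2

Assume $\beta>0$ and put $N=t^{1/(d-2\alpha)}$.

**Upper bound.** For $\Phi(z)\le2\log t$, let $n_z$ be the smallest element of $\{1,2,4,\dots\}$ that is at least $Ne^{-|z|}$. Set $n_z=0$ otherwise. By (8),
$$\mathbb EW(\mu_t,g_n\mu)^2\le dN^{-2}\sum_z\mu(Q_z)e^{2|z|}+t^{-2+o(1)}\le CN^{-2}.$$
Also
$$T(n)\le C\sum_zn_z^\beta\le C\big(N^\beta+(\log t)^{d/q}\big).$$
Since $N^\beta/t=N^{-2}$, Lemmas 3(a) and 6(a) give $\mathbb EW(\mu_t,\mu)^2\le CN^{-2}$. Only the lower bound on $B$ was used.

**Lower bound.** We use a variant of the quantization argument in [WW, LW]. The spectral theorem applied to the coordinate functions gives $\mathbb E|X_u-X_0|^2\le2du$. Hence, for $r\le1$,
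$$\mathbb P(|Y_s-Y_0|>r)\le C\,\mathbb E\big(1-e^{-S_s/r^2}\big)\le CsB(r^{-2})\le Csr^{-2\alpha}.$$

Fix a small $\delta>0$ and take $r=(\delta^2/t)^{1/(d-2\alpha)}$. Sample the path on $[0,t)$ at multiples of $\delta r^{2\alpha}$. For large $t$ there are at most $2\delta r^{-d}$ sample points. Let $\mathcal N_r$ be their closed $r$-neighbourhood.

The density of $\mu$ is bounded, so $\mu(\mathcal N_{2r})\le C\delta$. By stationarity, $\mathbb E\mu_t(\mathcal N_r^c)\le C\delta$. For small enough $\delta$, with probability at least $1/2$,
$$\mu_t(\mathcal N_r)\ge3/4,\qquad\mu(\mathcal N_{2r})\le1/4.$$
On this event every coupling moves mass at least $1/2$ through distance at least $r$. Therefore $\mathbb EW(\mu_t,\mu)^2\ge r^2/4\ge cN^{-2}$.

Finally, $tN^{-2}\to\infty$, so (2) transfers both bounds to admissible initial laws. This completes the proof of Theorem 2. ∎
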